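# A short proof of the bound on the k-th eigenvalue of a graph and of its equality case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sivashankar proved that every graph of order $n\ge k\ge3$ satisfies
$$\lambda_k\le \frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}\,n-1,$$
and Kumar, Mohar, Mojallal and Pragada determined the graphs attaining equality. We deduce both results from one inequality: if $P$ is positive semidefinite of rank at most $r$ and $S$ is a $\pm1$ matrix, both of order $n$, then
$$\operatorname{tr}P-n\le \sqrt{r(r+1)/2}\;\|P-S\|_F .$$
The proof is self-contained. It uses only the spectral theorem, dimension counting and the Cauchy–Schwarz inequality.

## 1. Introduction

Let $G$ be a simple graph on $\{1,\dots,n\}$ with adjacency matrix $A$ and eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Fix $k\ge3$ and put
$$r=k-1,\qquad N=\frac{r(r+1)}2,\qquad s=\sqrt{r+2},\qquad \alpha_k=\frac{(k-2)\sqrt{k+1}+2}{2k(k-1)} .$$
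We write $\mathbf 1$ for the all-ones vector, $J$ for the all-ones matrix, $|x|$ for the Euclidean norm and $\|M\|$ for the Frobenius norm.

A *Gerzon frame*, or maximal equiangular tight frame, consists of unit vectors $v_1,\dots,v_N\in\mathbb R^r$ with
$$|\langle v_a,v_b\rangle|=\frac1s\quad(a\ne b),\qquad \sum_a v_av_a^\top=\frac Nr I .$$
Following [8], we call $G$ a *Gerzon graph of dimension $r$* if there are a Gerzon frame and vectors $u_1,\dots,u_n\in\{\pm v_1,\dots,\pm v_N\}$ such that:

- for each $a$, exactly $n/N$ indices $i$ have $u_i=\pm v_a$ (so $N$ divides $n$);
- $\sum_i u_i=0$;
- distinct vertices $i,j$ are adjacent if and only if $\langle u_i,u_j\rangle>0$.

**Theorem.** *Let $n\ge k\ge3$. Every graph $G$ of order $n$ satisfies $\lambda_k\le\alpha_kn-1$. Equality holds if and only if $G$ is a Gerzon graph of dimension $k-1$.*

### Previous work

The problem of bounding $\lambda_k$ in terms of $n$ was posed by Hong [5]. Nikiforov [12] proved $\lambda_k\le n/(2\sqrt{k-1})$. The inequality in the Theorem is due to Tang [16] for $k=3$ and to Sivashankar [14] in general; see also Wakhare [17] and their joint paper [15]. Extremal examples were given by Linz [11] and by Leonida and Li [10]. The characterization of equality is the main result of Kumar, Mohar, Mojallal and Pragada [8].

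These proofs pass to the complement of $G$ and reduce the problem to a bound on $\sum_{i,j}|q_{ij}|$ for an orthogonal projection $Q$ of rank $r$. That bound was stated by König and Tomczak-Jaegermann [7], and there are two kinds of proof of it.

1. The proofs in [8, 14, 15] majorize $|t|$ by a quartic polynomial. They then use a fourth-moment inequality obtained from Gegenbauer polynomials or 4-tensors. The proof in [4] uses a recursive Sidelnikov–Welch inequality for this step.
2. The simplest earlier proof I know is that of Deręgowska and Lewandowska [3], which streamlines an argument of Bukh and Cox [1]. Kobos [6] worked out its equality case. With $c_i=\sqrt{q_{ii}}$, it bounds the weighted sum
$$\sum_{i,j}\frac{(|q_{ij}|-c_ic_j/s)^2}{c_ic_j}$$
from below, using a difference of squares and the trace–rank inequality.

### What is new

The Theorem is known. The contribution is the Lemma of Section 2 and the proof it gives.

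I keep two ideas from [1, 3]: factoring a difference of squares, and comparing a trace with a Frobenius norm. The dimension count goes back to Gerzon (see [9]). The new step is to compare inner products with the *constant* $1$, instead of with a product of lengths. This is made possible by appending a coordinate $\pm1$ to each vector, and by counting positive eigenvalues instead of rank.

The resulting inequality holds for arbitrary vectors. It bounds an *unweighted* distance $\|P-S\|$, whose square can simply be expanded. The following steps of [3] therefore disappear:

- the removal of zero vectors;
- the argument that a rank-one correction does not raise the rank;
- the estimate of $\sum_{i,j} q_{ij}^2/(c_ic_j)$;
- the estimate of $(\sum_i c_i)^2$, and the check on the sign of its coefficient.

No polynomial majorant or fourth-moment inequality is needed, and neither is the projection bound itself. The extremal graphs are read off from the diagonal blocks of one matrix.

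Sections 2 and 3 contain the whole proof.

## 2. The lemma

Given $x_1,\dots,x_n\in\mathbb R^r$, put $i$ and $j$ in the same *class* if $x_i=\pm x_j$. For a given class, $m$ denotes its size and $\rho$ the common value of $|x_i|^2$ on it.

**Lemma.** *Let $x_1,\dots,x_n\in\mathbb R^r$ be arbitrary, let $P=(p_{ij})=(\langle x_i,x_j\rangle)$, and let $S$ be an $n\times n$ matrix with entries $\pm1$. Then*
$$\operatorname{tr}P-n\le\sqrt N\,\|P-S\| .$$
*If both sides equal $N\mu$ with $\mu>0$, then:*

*(i) for all $i,j$, either $p_{ij}=S_{ij}$ or $x_j=S_{ij}x_i$;*

*(ii) exactly $N$ classes satisfy $m(\rho-1)=\mu$.*

**Proof.** Put $d_i=\sqrt{|x_i|^2+1}$ and define a symmetric matrix $M$ by
$$M_{ij}=\frac{p_{ij}^2-1}{d_id_j}=(p_{ij}-S_{ij})\cdot\frac{p_{ij}+S_{ij}}{d_id_j}.$$
Then $M_{ii}=p_{ii}-1$. The last fraction is the cosine of the angle between $(x_i,1)$ and $(x_j,S_{ij})$ in $\mathbb R^{r+1}$, so $|M_{ij}|\le|p_{ij}-S_{ij}|$.

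For $z\in\mathbb R^n$ we have
$$z^\top Mz=\Big\|\sum_i\frac{z_i}{d_i}\,x_ix_i^\top\Big\|^2-\Big(\sum_i\frac{z_i}{d_i}\Big)^2 .$$
The symmetric $r\times r$ matrices form a space of dimension $N$, so the first term vanishes on a subspace of codimension at most $N$. Hence $M$ has at most $N$ positive eigenvalues. List them as $\nu_1,\dots,\nu_N$, padding with zeros. By Cauchy–Schwarz,
$$\operatorname{tr}P-n=\operatorname{tr}M\le\nu_1+\dots+\nu_N\le\sqrt N\,\|M\|\le\sqrt N\,\|P-S\|. \tag{1}$$

Now suppose that every term of (1) equals $N\mu>0$. Equality in the last step means that, for all $i,j$, either $p_{ij}=S_{ij}$ or $(x_j,S_{ij})$ is a multiple of $(x_i,1)$. This is (i).

Equality in the other two steps means that the nonzero eigenvalues of $M$ are $N$ copies of $\mu$. By (i), $M_{ij}=0$ when $i$ and $j$ lie in different classes. Within a class, $M_{ij}=(\rho^2-1)/(\rho+1)=\rho-1$. So $M$ is block diagonal, and each class contributes the eigenvalue $m(\rho-1)$ together with $m-1$ zeros. This gives (ii). ∎

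The Lemma is a quantitative form of Gerzon's bound. Given $n$ equiangular, non-orthogonal lines, choose vectors of equal length on them with $p_{ij}=\pm1$ for $i\ne j$, and let $S$ be the sign pattern of $P$. Then $P-S$ is a positive multiple of $I$, and the Lemma says $n\le N$.

## 3. Proof of the Theorem

Let $S=2(A+I)-J$. Its entries are $+1$ on the diagonal and on edges, and $-1$ elsewhere. Put
$$\theta=2(\lambda_k+1),\qquad \tau=\frac{sn}r,\qquad \mu=\frac{(s-1)n}N .$$
Then
$$\tau-\mu=\frac{(r-1)s+2}{r(r+1)}\,n=2\alpha_kn>0,$$
so the inequality to be proved is $\theta\le\tau-\mu$. Since $s^2=r+2$, we also have
$$s\tau=n+(s+1)\mu, \tag{2}$$
both sides being $n+2n/r$.

### The inequality

Take orthonormal eigenvectors of $A$ for $\lambda_1,\dots,\lambda_k$. Their span contains an $r$-dimensional subspace orthogonal to $\mathbf 1$, and every $y$ in this subspace satisfies $y^\top Sy\ge\theta|y|^2$.

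Let the columns of the $n\times r$ matrix $X$ be an orthogonal basis of this subspace, each of squared length $\tau$. The rows $x_1,\dots,x_n$ of $X$ satisfy
$$\sum_i x_i=0,\qquad \sum_i x_ix_i^\top=\tau I. \tag{3}$$
Their Gram matrix $P=XX^\top$ satisfies
$$\operatorname{tr}P=r\tau=sn,\qquad \|P\|^2=r\tau^2=sn\tau,\qquad \operatorname{tr}(PS)=\operatorname{tr}(X^\top SX)\ge sn\theta .$$
In particular $\operatorname{tr}P-n=N\mu>0$. As $\|S\|^2=n^2$, the Lemma gives
$$(s-1)n\mu=N\mu^2\le\|P-S\|^2\le sn\tau-2sn\theta+n^2. \tag{4}$$
Dividing by $n$ and using (2), we obtain
$$2s\theta\le s\tau+n-(s-1)\mu=2s(\tau-\mu),$$
as required.

### Equality forces a Gerzon graph

Suppose $\theta=\tau-\mu$. Then equality holds throughout (4), so (i) and (ii) apply. By (i), $p_{ij}=\pm1$ whenever $i$ and $j$ lie in different classes.

Take $i$ in one of the $N$ classes given by (ii). By (3),
$$\rho\tau=\sum_j p_{ij}^2=m\rho^2+(n-m)=n+(\rho+1)\mu .$$
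Subtracting (2) gives $(\rho-s)(\tau-\mu)=0$. Hence $\rho=s$ and $m=\mu/(s-1)=n/N$. These $N$ classes therefore contain all $n$ vertices.

So the vectors $u_i=x_i/\sqrt s$ are unit vectors. They lie on $N$ lines, with $n/N$ on each, and vectors on different lines have inner product $\pm1/s$. Choose a unit vector $v_a$ on each line. Then (3) gives $\sum_iu_i=0$ and $\sum_av_av_a^\top=(N/r)I$.

Finally, (i) shows that $p_{ij}$ equals $S_{ij}$ or $sS_{ij}$. Thus distinct $i,j$ are adjacent exactly when $\langle u_i,u_j\rangle>0$, and $G$ is a Gerzon graph.

### Gerzon graphs attain equality

Let $G$ be a Gerzon graph with vectors $u_i$. Put $x_i=\sqrt s\,u_i$, and let $P$ be the Gram matrix of the $x_i$. Then (3) holds, so $P$ is $\tau$ times an orthogonal projection of rank $r$, and $P\mathbf 1=0$. Since $s\le r$, we have $\tau\le n$. Hence the $k$ largest eigenvalues of $J+P$ are $n,\tau,\dots,\tau$.

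The matrix $P-S$ vanishes between different classes. On each class it equals $(s-1)\varepsilon\varepsilon^\top$, where $\varepsilon$ is a vector of $n/N$ signs. So its largest eigenvalue is $\mu$. In the positive semidefinite order,
$$2(A+I)=J+P-(P-S)\succeq J+P-\mu I .$$
Comparing $k$-th eigenvalues gives $\theta\ge\tau-\mu$. Together with the inequality already proved, this gives equality. ∎

## 4. Complements

Nothing in this section is needed for the Theorem.

### 4.1. The cases k = 3 and k = 4

The explicit descriptions in [8] follow quickly. In a Gerzon graph, let $\delta_a$ be the number of copies of $v_a$ minus the number of copies of $-v_a$. The condition $\sum_iu_i=0$ reads $\sum_a\delta_av_a=0$.

For $k=3$, the vectors $\pm v_a$ form a regular hexagon, and we may choose signs so that $v_1+v_2+v_3=0$. The condition becomes $\delta_1=\delta_2=\delta_3$. So the extremal graphs are the clique blowups of $C_6$ with clique sizes $p,q,p,q,p,q$ in cyclic order, where $p,q\ge0$ and $p+q=n/3$.

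For $k=4$, taking the inner product of the condition with $\sqrt5\,v_a$ shows that $\sqrt5\,\delta_a$ is an integer. So the condition holds exactly when every $\delta_a=0$. It is classical that six equiangular lines in $\mathbb R^3$ are the diagonals of a regular icosahedron (see [8, Section 3] and the references there). So the extremal graphs are the uniform clique blowups of the icosahedral graph.

### 4.2. Projection constants

By a formula of Chalmers and Lewicki [2], the maximal absolute projection constant of real $r$-dimensional spaces is the supremum of
$$\Sigma=\sum_{i,j} t_it_j|q_{ij}|$$
over rank-$r$ orthogonal projections $Q$ of any order and nonnegative unit vectors $t$. By continuity we may assume that all $t_i>0$.

Take $P=(s/r)Q$ and $S_{ij}=\varepsilon_{ij}t_it_j$, where $\varepsilon_{ij}=\pm1$ and $\varepsilon_{ij}q_{ij}=|q_{ij}|$. Repeat the proof of (1) with the vectors $(x_i,t_i)$ and $(x_j,\varepsilon_{ij}t_j)$, so that
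$$d_i^2=p_{ii}+t_i^2,\qquad M_{ij}=\frac{p_{ij}^2-t_i^2t_j^2}{d_id_j}.$$
Now $\operatorname{tr}M=s-1$, and we obtain
$$\frac{(s-1)^2}{N}\le\|P-S\|^2=\frac{s^2}r-\frac{2s}r\,\Sigma+1 .$$
This rearranges to $\Sigma\le\frac{(r-1)s+2}{r+1}$, which is the real case of the main bound of [3]. For $r=2$ it is the bound $4/3$ conjectured by Grünbaum.

### 4.3. Unequal eigenvalues

The Lemma does not require $P$ to be a multiple of a projection, so it also constrains $\lambda_2,\dots,\lambda_k$ jointly. For $k=3$, compare Paulin [13], who proved a quadratic inequality between the second and third eigenvalues.

**Proposition.** *Put $\theta_a=2(\lambda_{a+1}+1)$ for $1\le a\le r$. If $\theta_r\ge0$ and $\sum_a\theta_a\ge n$, then*
$$\sum_a\theta_a^2+\frac{\big(\sum_a\theta_a-n\big)^2}{N-r}\le n^2 .$$

**Proof.** Let $y_1,\dots,y_r$ be orthonormal eigenvectors for the $r$ largest eigenvalues of $S=2(A+I)-J$, in decreasing order. Since $J$ has rank one, interlacing gives $y_a^\top Sy_a\ge\theta_a$. Put
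$$\eta=\frac{\sum_a\theta_a-n}{N-r}\ge0,\qquad P=\sum_a(\theta_a+\eta)\,y_ay_a^\top .$$
Then $P$ is positive semidefinite of rank at most $r$, and $\operatorname{tr}P-n=N\eta$. By the Lemma,
$$N\eta^2\le\sum_a(\theta_a+\eta)^2-2\sum_a(\theta_a+\eta)\theta_a+n^2=r\eta^2-\sum_a\theta_a^2+n^2 ,$$
which is the claim. ∎
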